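\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\sln}{\mathfrak{sl}(N)}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rH}{\overline{H}}
\newcommand{\rC}{\overline{C}}
\newcommand{\brak}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\title{Tautological operators on $\sln$-knot homology and concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define commuting operators $F_2,\ldots,F_N$ on the universal $\sln$ homology of a knot, using foams, and prove that they commute with the maps induced by concordances. Sano proved this for $N=2$. He predicted that it holds for all $N$, that the higher operators are independent, and that they give stronger obstructions to sliceness. We prove all three statements. We also treat connected cobordisms of any genus $g$. On reduced homology the operators $F_3,\ldots,F_N$ commute with all of them, and the $(g+1)$-fold commutator with $F_2$ vanishes.
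\end{abstract}

\noindent\textbf{Key-words:} Khovanov-Rozansky homology, foam, tautological operator, knot concordance, torus knot

\section{Introduction}

Khovanov homology~\cite{Kh1} and the $\sln$-link homologies of Khovanov and Rozansky~\cite{KR} associate a homomorphism to every link cobordism. They have a topological description in terms of singular cobordisms, called foams. This is due to Khovanov~\cite{Kh2} for $N=3$ and to Mackaay, Sto\v si\'c and Vaz~\cite{MSV,V} for $N\geq4$. Queffelec and Rose~\cite{QR} made the construction combinatorial, and the evaluation formula of Robert and Wagner~\cite{RW} gives its universal form over the integers.

Link homology carries more structure than its gradings. Sliding a dot across a crossing changes it by an explicit homotopy. Batson and Seed~\cite{BS} used these homotopies to deform Khovanov homology, and Gorsky and Hogancamp~\cite{GH} used them to deform HOMFLY-PT homology (see~\cite{BGHW,CG} for $\sln$). From quadratic expressions in the same homotopies, Gorsky, Hogancamp and Mellit~\cite{GHM} built commuting \emph{tautological operators} $F_k$ on the deformed HOMFLY-PT homology of a braid closure.

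Sano~\cite{S1} constructed the analogue of $F_2$ on Khovanov homology, which he called $\mathbf e$. In~\cite[Theorems 1 and 2]{S2} he proved that $\mathbf e$ commutes with concordance maps, so that the homology of a slice knot contains that of the unknot as a direct summand on which $\mathbf e$ vanishes. With this criterion he showed that 29 knots, whose status was unknown, are not smoothly slice. The same operator is applied to the Conway knot in~\cite{Con}. For $N=2$ the higher $F_k$ give nothing new. At the end of the introduction of~\cite{S2}, Sano states the expectation that his two theorems hold for the $\sln$ homologies, with independent higher operators which give stronger slice obstructions. The goal of this paper is to prove this.

Let $\kk$ be a commutative ring and $f\in\kk[t]$ a monic polynomial of degree $N\geq2$. We write $H(K)$ for the corresponding $\sln$ homology of a knot $K$, and $x$ for the action of a dot. When $f(0)=0$ we write $\rH(K)$ for the reduced homology. All cobordisms are smooth and oriented. In Section~\ref{sec:ops} we define commuting $\kk[x]$-linear operators $F_k$ of homological degree $-2$.

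\begin{thm}\label{thm:main}
The operators $F_k$ are knot invariants. If $\phi\colon H(K_0)\to H(K_1)$ is induced by a connected cobordism of genus $g$, then
\[
(\ad F_2)^{g+1}(\phi)=0\qquad\text{and}\qquad
[F_k,\phi]=\binom k2x^{k-2}\,[F_2,\phi]\quad(k\geq2),
\]
where $(\ad F)(\phi)=[F,\phi]=F\phi-\phi F$. The same holds in reduced homology, with $x=0$.
\end{thm}

Thus every $F_k$ commutes with concordance maps. In reduced homology the $F_k$ with $k\geq3$ commute with the maps of connected cobordisms of every genus.

\begin{cor}\label{cor:slice}
If $K$ is slice, then the homology of the unknot, with all $F_k$ acting as zero, is a direct summand of $H(K)$ as a $\kk[x,F_2,\ldots,F_N]$-module. The same holds in reduced homology. If $f$ is homogeneous, the splitting preserves both gradings.
\end{cor}

In the next two results we take $\kk=\bQ$ and $f=t^N$, which is the original theory of~\cite{KR}.

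\begin{thm}\label{thm:indep}
The operators $F_2,\ldots,F_N$ are algebraically independent. More precisely, any nonzero polynomial in them acts nontrivially on $\rH(T_{N,mN+1})$ for all sufficiently large $m$.
\end{thm}

\begin{thm}\label{thm:strong}
Let $N\geq3$ and let $K$ be the connected sum of $T_{N,N^2+1}$ and the mirror image of $T_{2,N^2(N-1)+1}$.
\begin{enumerate}
\item As a bigraded $\bQ[F_2]$-module, $\rH(K)$ has the reduced homology of the unknot as a direct summand.
\item For each $k$ with $3\leq k\leq N$, no nonzero class of homological degree $0$ in $\rH(K)$ is killed by both $F_2$ and $F_k$.
\end{enumerate}
\end{thm}

So adding any one of the higher operators to $F_2$ makes the reduced obstruction of Corollary~\ref{cor:slice} strictly stronger. The knots in Theorem~\ref{thm:strong} serve only for this comparison. They are already known not to be slice~\cite{Li}.

Our proof of Theorem~\ref{thm:main} shares one ingredient with Sano's. This is the rigidity of the tangles that occur in the Reidemeister moves, an idea which goes back to Bar-Natan~\cite{BN}. Sano puts a cobordism of genus zero in normal form and follows a deformed complex through it. We work with an arbitrary movie, and let the cellular chains of the surface act on the maps between its two ends. This makes the argument independent of $N$ and of the genus.

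\subsection*{Outline of the paper}
In Section~\ref{sec:foams} we recall the facts about foams that we need. In Section~\ref{sec:ops} we define the operators. In Section~\ref{sec:cob} we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:slice}. In Section~\ref{sec:braids} we study the operators on closures of positive braids, and in Section~\ref{sec:torus} we apply the results to torus knots and prove Theorems~\ref{thm:indep} and~\ref{thm:strong}.

\section{Review of the universal $\sln$-link homology}\label{sec:foams}

In this section we fix our conventions. For the constructions see~\cite{ETW,QR,RW}.

The universal theory has $\kk=\bZ[a_1,\ldots,a_N]$ and $f=t^N+a_1t^{N-1}+\cdots+a_N$, where $t$ has $q$-degree $2$ and $a_i$ has $q$-degree $2i$. All other choices are obtained from it by extension of scalars. For $Q\in\kk[t]$ we use the divided differences
\[
Q[a,b]=\frac{Q(b)-Q(a)}{b-a},\qquad Q[a,b,c]=\frac{Q[b,c]-Q[a,c]}{b-a}.
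\]
They are symmetric polynomials. We have $Q[a,a]=Q'(a)$, and $Q[a,a,a]=\binom k2a^{k-2}$ for $Q=t^k$.

To an oriented tangle diagram $T$ one associates a complex $\brak T$ of webs and foams. Glueing of tangles corresponds to the tensor product of complexes, and we always use the Koszul sign rule. For a link diagram $D$ we put $C(D)=\Hom(\emptyset,\brak D)$. A dot at a point $v$ of a diagram defines a chain map $x_v$ with $f(x_v)=0$. The complex of a circle is the Frobenius algebra $\kk[x]/(f)\{1-N\}$.

Label the incoming ends of a crossing $1,2$ and the outgoing ends $3,4$, so that the strands run from $1$ to $4$ and from $2$ to $3$. Let $I$ be the oriented flattening, which joins $1$ to $3$ and $2$ to $4$, and let $X$ be the flattening with a double edge. The complex of a positive crossing is the zip $I\{1-N\}\to X\{-N\}$. The complex of a negative crossing is the unzip $X\{N\}\to I\{N-1\}$. In both cases $I$ is in homological degree $0$. We use the following relations (see~\cite{MSV,V} for $f=t^N$).
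\begin{enumerate}
\item[(R1)] On $I$ and on $X$ we have $x_1+x_2=x_3+x_4$.
\item[(R2)] On $X$ we have $f[x_1,x_2]=0$.
\item[(R3)] The zip and the unzip commute with $x_1,\ldots,x_4$. Up to a common sign, both of their composites are equal to $x_4-x_1$.
\end{enumerate}

If $f(0)=0$ and $p$ is a base point adjacent to the unbounded region, the reduced complex is $\rC(D)=C(D)/x_pC(D)$, shifted so that the unknot has homology in bidegree $(0,0)$. In the reduced theory we regard knots as long knots. We choose an arc on the cobordism joining the base points, and present the cobordism by a movie that leaves the base point untouched.

A cobordism map is the composite of the maps of the elementary moves in a movie. An \emph{elementary move} replaces a tangle $T$ in a disk by a tangle $T'$. It is a cup, a cap, a saddle or a Reidemeister move, and in the last case the map is a homotopy equivalence. By~\cite{ETW} the composite depends only on the cobordism, but our arguments apply to each movie separately.

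\begin{lem}\label{lem:rigid}
For an elementary move, the complex $\Hom(\brak T,\brak{T'})$ has no homology in negative degrees.
\end{lem}

\begin{proof}
For a cup, a cap or a saddle the complex is concentrated in degree $0$. For the first two Reidemeister moves, both $\brak T$ and $\brak{T'}$ are homotopy equivalent to the complex of a crossingless tangle. For the third move the complex is homotopy equivalent to $\Hom(\brak T,\brak T)$. Here $T$ is a braid, possibly with mixed orientations, so $\brak T$ is invertible up to homotopy by the second Reidemeister move. Composing with its inverse reduces us again to a crossingless tangle.
\end{proof}

\section{The operators $F_k$}\label{sec:ops}

In this section we associate a differential graded algebra to a graph and let it act on the complex of a diagram. The construction is a variant of those in~\cite{GHM,S2}.

\subsection{The algebra of a graph}

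\begin{defn}
Let $\Gamma$ be a finite oriented graph. We denote by $A(\Gamma)$ the tensor product of the polynomial algebra over $\kk$ on generators $x_v$ of degree $0$, one for each vertex, and the exterior algebra on generators $\xi_e$ of degree $-1$, one for each edge. If $e$ goes from $v$ to $w$ we put
\[
d\xi_e=x_w-x_v,\qquad \Xi_Q(e)=Q[x_v,x_w]\,\xi_e .
\]
\end{defn}

We extend $\xi$ and $\Xi_Q$ linearly to $1$-chains. Note that $d\,\Xi_Q(e)=Q(x_w)-Q(x_v)$ and that $\Xi_t=\xi$. If $\Gamma$ is a tree and $p$ is a vertex, then $x_p$ and the elements $d\xi_e$ are free generators of the polynomial algebra. Hence $A(\Gamma)$ is a Koszul complex, and it deformation retracts onto $\kk[x_p]$.

Let $P$ be an edge path, whose edges may be traversed in either direction. Write $x_0,\ldots,x_m$ for the variables of its successive vertices and $\xi_1,\ldots,\xi_m$ for those of its edges, with a minus sign if the edge is traversed backwards. Put $S_\nu=\xi_1+\cdots+\xi_\nu$ and
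\begin{equation}\label{eq:u}
u_Q(P)=\sum_{\nu=1}^mQ[x_0,x_{\nu-1},x_\nu]\,S_{\nu-1}\,\xi_\nu .
\end{equation}

\begin{lem}\label{lem:du}
We have $du_Q(P)=\Xi_Q(P)-Q[x_0,x_m]\,\xi(P)$.
\end{lem}

\begin{proof}
Since $d(S_{\nu-1}\xi_\nu)=(x_{\nu-1}-x_0)\xi_\nu-(x_\nu-x_{\nu-1})S_{\nu-1}$, the differential of the $\nu$-th term of~\eqref{eq:u} is
\[
\bigl(Q[x_{\nu-1},x_\nu]-Q[x_0,x_\nu]\bigr)\xi_\nu-\bigl(Q[x_0,x_\nu]-Q[x_0,x_{\nu-1}]\bigr)S_{\nu-1}.
\]
This equals $Q[x_{\nu-1},x_\nu]\xi_\nu-Q[x_0,x_\nu]S_\nu+Q[x_0,x_{\nu-1}]S_{\nu-1}$, and the sum telescopes.
\end{proof}

\subsection{The action on the complex}

Put marks on a tangle diagram $T$, including its endpoints and at least one mark on every edge and every crossingless circle. The marks turn the underlying oriented $1$-manifold into a graph $|T|$. Each edge of $|T|$ passes through a crossing at most once. We also write $T$ for the sum of all edges of $|T|$.

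For a crossing $c$, let $\chi_c$ be the zip or unzip at $c$ that goes in the direction opposite to the differential. By (R3) we can choose its sign so that $[d,\chi_c]=x_4-x_1$. Let $x_v$ act as a dot. Let $\xi_e$ act as $\chi_c$ if $e$ passes through $c$ from $1$ to $4$, as $-\chi_c$ if it passes from $2$ to $3$, and as zero if it meets no crossing. The $\chi_c$ anticommute, square to zero and commute with the dots. Together with (R1), this shows that $\brak T$ is a differential graded $A(|T|)$-module.

\begin{lem}\label{lem:vanish}
For every $Q$ the element $\Xi_Q(T)$ acts as zero on $\brak T$. In particular so does $\xi(T)$. For every edge $e$ the element $\Xi_f(e)$ acts as zero.
\end{lem}

\begin{proof}
The foam $\chi_c$ starts or ends on $I$, so $x_3\chi_c=x_1\chi_c$ and $x_4\chi_c=x_2\chi_c$. The two edges through $c$ therefore contribute $Q[x_1,x_2]\chi_c$ and $-Q[x_1,x_2]\chi_c$ to $\Xi_Q(T)$. The other end of $\chi_c$ is $X$, so for $Q=f$ each contribution vanishes by (R2).
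\end{proof}

\begin{defn}
Let $D$ be a knot diagram with a marked base point $p$, regarded as a closed path starting at $p$. We write $x=x_p$, and denote by $F_Q$ the action of $u_Q(D)$ on $C(D)$. We put $F_k=F_{t^k}$.
\end{defn}

By Lemmas~\ref{lem:du} and~\ref{lem:vanish} each $F_Q$ is a chain map. These maps commute with each other and with $x$, so they also act on $\rC(D)$. They do not change if we add marks. The operator $F_k$ has bidegree $(-2,2k)$, and it is zero for $k<2$. We have
\begin{equation}\label{eq:F2}
F_2=\sum_{\mu<\nu}\xi_\mu\xi_\nu ,
\end{equation}
which is Sano's formula for $\mathbf e$, written in the sign conventions of foams.

\begin{prop}
For $G\in\kk[t]$ we have $F_{Gf}=G(x)F_f$. Hence every $F_k$ is a $\kk[x]$-linear combination of $F_2,\ldots,F_N$.
\end{prop}

\begin{proof}
Substitute the Leibniz rule
\[
(Gf)[a,b,c]=G(a)f[a,b,c]+G[a,b]f[b,c]+G[a,b,c]f(c)
\]
in~\eqref{eq:u}. The second term contributes zero by Lemma~\ref{lem:vanish}, and the third because $f(x_\nu)=0$. For the last claim divide $t^k$ by $f$.
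\end{proof}

For $f=t^2$ this gives $F_3=xF_2$ and $F_k=0$ for $k\geq4$, as in~\cite{S2}.

\section{Cobordisms}\label{sec:cob}

In this section we prove Theorem~\ref{thm:main}. Let $\Sigma$ be a connected cobordism of genus $g$ between two knots, presented by a movie $D_0,\ldots,D_r$. The $j$-th move replaces $T_j$ by $T_j'$ inside a disk. Let $\phi_j\in E_j=\Hom(\brak{T_j},\brak{T_j'})$ be its map. We extend the elements of $E_j$ by the identity outside the disk, so that $\phi=\phi_r\cdots\phi_1$.

\subsection{The cell complex of a movie}

Mark all the diagrams, including the base points $p_0\in D_0$ and $p_1\in D_r$ and the endpoints of all the $T_j$. Copy every mark to the neighbouring diagrams for as long as it stays outside the disks. Then $D_{j-1}$ and $D_j$ have the same marks outside the $j$-th disk. Let $Y^1$ be the graph obtained from the $|D_j|$ by identifying these common parts.

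The graph $\Gamma_j=|T_j|\cup|T_j'|\subset Y^1$ is a union of circles. There is one circle for each strand of a Reidemeister move, and a single circle for a cup, a cap or a saddle. Attach a $2$-cell $\Pi$ along each circle, oriented so that the boundaries of the cells of the $j$-th move add up to $T_j'-T_j$. Call the resulting complex $Y$. It is obtained from $\Sigma$ by collapsing the vertical intervals outside the disks, and it is homotopy equivalent to $\Sigma$. We have
\[
\sum_\Pi\partial\Pi=D_r-D_0 .
\]
Define the differential graded $A(Y^1)$-module
\[
A(Y)=A(Y^1)\oplus\bigoplus_\Pi A(Y^1)\gamma_\Pi,\qquad \deg\gamma_\Pi=-2,\qquad d\gamma_\Pi=\xi(\partial\Pi).
\]

We now construct a chain map
\[
\Phi\colon A(Y)\to\Hom\bigl(C(D_0),C(D_r)\bigr),\qquad\Phi(1)=\phi .
\]
Every vertex or edge of $Y^1$ belongs to some consecutive diagrams of the movie. For a monomial $a\in A(Y^1)$, define $\Phi(a)$ by inserting the operator of each of its variables in the composite $\phi_r\cdots\phi_1$, at one of those diagrams. The choice does not matter, because the operators outside the $j$-th disk or on its boundary commute with $E_j$ in the graded sense. For $\theta\in E_j$, let $\Phi(a;\theta)$ be the same composite with $\theta$ in place of $\phi_j$. Since all the $\phi_i$ are chain maps, we have
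\begin{equation}\label{eq:leibniz}
[d,\Phi(a;\theta)]=\Phi(da;\theta)+(-1)^{\deg a}\Phi(a;d\theta).
\end{equation}

A dot at an endpoint acts in the same way on the source and on the target of a foam. So $E_j$ is a differential graded $A(\Gamma_j)$-module, and $\Phi(ab;\theta)=\Phi(a;b\theta)$ for $b\in A(\Gamma_j)$. If $\Pi$ is a cell of the $j$-th move, then $\xi(\partial\Pi)\phi_j$ is a cycle of degree $-1$ in $E_j$. By Lemma~\ref{lem:rigid} it equals $d\phi_\Pi$ for some $\phi_\Pi\in E_j$. We put $\Phi(a\gamma_\Pi)=\Phi(a;\phi_\Pi)$. By~\eqref{eq:leibniz} this makes $\Phi$ a chain map.

Choose a vertex $v_\Pi$ on the boundary of each cell, and regard $\partial\Pi$ as a closed path starting there. Put
\[
\omega_Q(\Pi)=u_Q(\partial\Pi)+Q'(x_{v_\Pi})\gamma_\Pi,\qquad\omega_Q=\sum_\Pi\omega_Q(\Pi).
\]
Lemma~\ref{lem:du} gives $d\omega_Q(\Pi)=\Xi_Q(\partial\Pi)$, and so
\begin{equation}\label{eq:domega}
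d\omega_Q=\Xi_Q(D_r)-\Xi_Q(D_0).
\end{equation}
Note that $\omega_t=\sum_\Pi\gamma_\Pi$.

\begin{lem}\label{lem:omega}
If $a\in A(Y^1)$ is a cycle, then $\Phi(a\,\omega_Q)$ is null-homotopic.
\end{lem}

\begin{proof}
Summing over the cells of the $j$-th move, put
\[
\theta_j=\sum_\Pi\bigl(u_Q(\partial\Pi)\phi_j+Q'(x_{v_\Pi})\phi_\Pi\bigr)\in E_j .
\]
Then $\Phi(a\,\omega_Q)=\sum_j\Phi(a;\theta_j)$. We have $d\theta_j=\bigl(\Xi_Q(T_j')-\Xi_Q(T_j)\bigr)\phi_j$, which is zero by Lemma~\ref{lem:vanish}. Since $\theta_j$ has degree $-2$, it is a boundary by Lemma~\ref{lem:rigid}. The claim follows from~\eqref{eq:leibniz}.
\end{proof}

\subsection{The commutator formula}

Let $Z$ be the group of $1$-cycles of $Y^1$. Using $\xi$ we regard the exterior algebra $\Lambda Z$ as a ring of cycles in $A(Y^1)$. Every $\alpha\in\Lambda Z$ thus gives a chain map $\phi_\alpha=\Phi(\alpha)$.

\begin{lem}\label{lem:H1}
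The homotopy class of $\phi_\alpha$ depends only on the image of $\alpha$ in the exterior algebra of $H_1(\Sigma)/[D_0]$. In particular $\phi_\alpha\simeq0$ for $\alpha\in\Lambda^iZ$ with $i>2g$.
\end{lem}

\begin{proof}
The kernel of the map between the two exterior algebras is the ideal generated by $\xi(D_0)$ and the $\xi(\partial\Pi)$. The first of these acts as zero on $C(D_0)$ by Lemma~\ref{lem:vanish}. For the others, $\xi(\partial\Pi)\alpha=d(\gamma_\Pi\alpha)$. Finally, $H_1(\Sigma)/[D_0]$ is free of rank $2g$.
\end{proof}

\begin{prop}\label{prop:comm}
There is an element $\varpi\in\Lambda^2Z$ such that, for all $Q\in\kk[t]$ and $\alpha\in\Lambda Z$,
\[
F_Q\,\phi_\alpha-\phi_\alpha F_Q\simeq Q[x,x,x]\,\phi_{\varpi\alpha},\qquad\text{where }x=x_{p_1}.
\]
\end{prop}

\begin{proof}
Choose a spanning tree $\Theta$ of $Y^1$, and let $P$ be the path in $\Theta$ from $p_0$ to $p_1$. Consider
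\[
z_Q=u_Q(D_r)-u_Q(D_0)-\omega_Q+Q'(x_{p_1})\,\omega_t+\Xi_{Q'}(P)\,\xi(D_0)\in A(Y).
\]
Write $Q_i'=Q'(x_{p_i})$. By Lemma~\ref{lem:du} and~\eqref{eq:domega},
\[
dz_Q=-Q_1'\xi(D_r)+Q_0'\xi(D_0)+Q_1'\bigl(\xi(D_r)-\xi(D_0)\bigr)+(Q_1'-Q_0')\xi(D_0)=0 .
\]

The group of $1$-chains of $Y^1$ is the direct sum of $Z$ and the group of $1$-chains of $\Theta$. So we have a decomposition of complexes
\[
A(Y)=A(\Theta)\otimes\Bigl(\Lambda Z\oplus\bigoplus_\Pi\Lambda Z\,\gamma_\Pi\Bigr).
\]
Let $\rho$ be the retraction of the first factor onto $\kk[x]$, tensored with the identity. It replaces every $x_v$ by $x$, and it is homotopic to the identity. Hence $z_Q$ is homologous to $\rho(z_Q)$.

In $\rho(z_Q)$ the terms containing the $\gamma_\Pi$ cancel. The last term of $z_Q$ maps to zero, because $P$ lies in $\Theta$. What remains is a sum of expressions~\eqref{eq:u} in which every coefficient has become $Q[x,x,x]$. Therefore
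\[
\rho(z_Q)=Q[x,x,x]\,\varpi,\qquad\text{where }\varpi=\rho(z_{t^2})\in\Lambda^2Z .
\]

Now multiply $z_Q$ by $\alpha$ and apply $\Phi$. The first two terms give $F_Q\phi_\alpha-\phi_\alpha F_Q$. The next two give null-homotopic maps by Lemma~\ref{lem:omega}. The last one gives zero by Lemma~\ref{lem:vanish}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:comm} with $\alpha=1$ gives $[F_k,\phi]\simeq\binom k2x^{k-2}\phi_\varpi$, which proves the second formula. Applying it repeatedly with $Q=t^2$ gives $(\ad F_2)^{g+1}(\phi)\simeq\phi_{\varpi^{g+1}}$, and this is null-homotopic by Lemma~\ref{lem:H1}.

The movie with $r=0$ shows that $F_k$ does not depend on the base point, up to homotopy. A movie of Reidemeister moves shows that it does not depend on the diagram. If a movie leaves the base point $p$ untouched, then all the maps and homotopies above commute with $x_p$, so they descend to the reduced complexes.
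\end{proof}

\subsection{Slice knots}

The next lemma is a standard consequence of the ideas of Lee~\cite{Lee} and Gornik~\cite{Go}. We include the argument because we need it over $\bZ$.

\begin{lem}\label{lem:unit}
A concordance from the crossingless unknot to itself induces $\pm1$.
\end{lem}

\begin{proof}
In the universal theory the map is an endomorphism of $\kk[x]/(f)$ of $q$-degree $0$ that commutes with $x$. So it is an integer, and it suffices to show that this integer is nonzero in every algebraically closed field.

Over such a field choose $f$ with distinct roots, and let $\lambda$ be one of them. The dots are commuting diagonalizable chain maps. For a link diagram, consider the summand on which they all act as $\lambda$. Since $f[\lambda,\lambda]\neq0$, relation (R2) shows that only the oriented flattening contributes, so this summand is a line.

Every elementary map on homology has a nonzero component between these lines. Indeed, a Reidemeister map is an isomorphism that commutes with a dot on each link component. On the oriented flattening the other maps are, up to sign, the structure maps of the semisimple Frobenius algebra $\kk[x]/(f)$. Finally, $Y$ is connected, so a dot inserted anywhere in the movie can be moved to $D_0$ up to homotopy. Hence the map of the concordance on the $\lambda$-eigenspace is the product of these nonzero components.
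\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slice}]
Take a concordance from the unknot to $K$, followed by its reverse. Both maps commute with $x$ and, by Theorem~\ref{thm:main}, with all $F_k$. Their composite is $\pm1$ by Lemma~\ref{lem:unit}. The $F_k$ vanish on a crossingless diagram.
\end{proof}

\section{Closures of positive braids}\label{sec:braids}

From now on $\kk=\bQ$ and $f=t^N$. In this section $\beta$ is a positive braid word with $L$ crossings on $n$ strands, where $2\leq n\leq N$, whose closure $K$ is a knot. We define $g$ by $L=2g+n-1$.

Put the base point on the outermost closing arc. Let $s_1,\ldots,s_n$ be the strands of $\beta$ in the order in which $K$ runs through them. Write $y_{i-1}$ and $y_i'$ for the dots at the bottom and at the top of $s_i$. On the reduced complex of the closure we have $y_i'=y_i$ for $i<n$, and $y_n'=y_0=0$. The variables $y_0,\ldots,y_{n-1}$ lie on the $n$ different Seifert circles. The complex $\rC(K)$ lies in degrees $0,\ldots,L$, and
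\[
\rC^{\,0}(K)=\bQ[y_1,\ldots,y_{n-1}]/(y_1^N,\ldots,y_{n-1}^N).
\]
The monomial $\zeta=(y_1\cdots y_{n-1})^{N-1}$ has $q$-degree $(N-1)(n-1-L)=-2g(N-1)$.

\subsection{Soergel bimodules}

We recall some standard facts, omitting the shifts in the $q$-grading. Let $R$ be the polynomial ring over $\bQ$ in $n$ variables. Let $B_i$ be the tensor product of two copies of $R$ over the invariants of the $i$-th simple transposition, and let $B$ be their tensor product over all symmetric polynomials. Soergel bimodules~\cite{So} are modules over the ring $B$. We call one \emph{free} if it is a direct sum of copies of $B$.
\begin{enumerate}
\item[(S1)] The indecomposable Soergel bimodules are indexed by permutations, and $B$ corresponds to the longest one. The indecomposable summands of a tensor product ending in $B_i$ correspond to permutations with a right descent at $i$. The tensor product of $B$ with any Soergel bimodule, on either side, is free.
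\item[(S2)] The Rouquier complex $\cR(\beta)$ is the tensor product of complexes $R\to B_i$ in degrees $0$ and $1$, one for each crossing. Up to homotopy it depends only on the braid~\cite{Ro}. Its only homology is in degree $L$. That homology is $B/(y_i'-y_{i-1})_{i=1}^n$, generated by $1\otimes\cdots\otimes1$.
\item[(S3)] There is an additive monoidal functor from Soergel bimodules to the idempotent completion of the category of foams~\cite{MV,QR,We}. It sends polynomials to dots, the map $R\to B_i$ to the zip and the multiplication $B_i\to R$ to the unzip, up to signs. It sends $B$ to the web that merges all the strands into one edge and splits them again. The state space of the closure of this web is the cohomology of the variety of flags $V_1\subset\cdots\subset V_n\subset\bC^N$, with $\dim V_i=i$, and the dots act as the Chern classes of the $V_i/V_{i-1}$~\cite{RW}.
\end{enumerate}
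Composing the functor in (S3) with closure and reduction gives an additive functor $\cT$ to vector spaces, with $\cT\cR(\beta)=\rC(K)$. The operators $\chi_c$ are already defined on $\cR(\beta)$, where the first assertion of Lemma~\ref{lem:vanish} holds with the same proof.

We put $M=\cT(B)$. It is the cohomology of the variety of flags of length $n-1$ in $\bC^{N-1}$. Let $\iota\colon B\to\cR(\beta)^L$ be the $B$-linear map that sends $1$ to $1\otimes\cdots\otimes1$.

\subsection{The highest degrees}

Let $\Delta$ denote the positive half twist. The next result is close in spirit to the computation of the stable homology of torus links by Abel and Hogancamp~\cite{AH}. The resolution in its proof is the algebra of~\cite{GHM}.

\begin{prop}\label{prop:top}
Suppose that $\beta=\Delta^j\beta'$ with $\beta'$ positive. Let $G$ be a nonzero homogeneous polynomial of degree $s$ in $F_2,\ldots,F_n$, where each variable counts as degree $1$. Then $G$ is injective on $\rH^{\,i}(K)$ whenever $i-2s\geq L-j+2$.
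\end{prop}

\begin{proof}
We first show that $\cR(\beta)$ is homotopy equivalent to a complex of Soergel bimodules whose terms are free in degrees greater than $L-j$. Consider the term of degree $\binom n2$ in the minimal complex of $\Delta$. For every $i$ there is a positive word for $\Delta$ ending in $\sigma_i$, so this term is a summand of a tensor product ending in $B_i$. By (S1) it is free. Now tensor together $j$ copies of the minimal complex and $\cR(\beta')$. A term of degree greater than $L-j$ contains the top term of at least one copy, so it is free.

The ring $B$ is the quotient of $\bQ[y,y']$ by the regular sequence
\[
\sum_{i=1}^n\bigl((y_i')^k-y_{i-1}^k\bigr),\qquad k=1,\ldots,n .
\]
By Tate's theorem~\cite[Theorem 4]{Ta}, the module $B/(y_i'-y_{i-1})_i$ has the free resolution
\begin{gather*}
\cA=B\otimes\Lambda(\theta_1,\ldots,\theta_n)\otimes\bQ[\tau_1,\ldots,\tau_n],\\
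d\theta_i=y_i'-y_{i-1},\qquad d\tau_k=\sum_it^k[y_{i-1},y_i']\,\theta_i ,
\end{gather*}
where $\deg\theta_i=-1$ and $\deg\tau_k=-2$. By Lemmas~\ref{lem:du} and~\ref{lem:vanish}, the algebra $\cA$ acts on $\cR(\beta)$ through
\[
\theta_i\mapsto\xi(s_i),\qquad\tau_k\mapsto-\sum_iu_{t^k}(s_i).
\]
Shift $\cA$ so that its unit is in degree $L$. By (S2), the map $\iota$ extends to an $\cA$-linear quasi-isomorphism $\cA\to\cR(\beta)$.

The cone of this map is acyclic and bounded above, and up to homotopy it is free in degrees greater than $L-j$. Surjections onto projective modules split, so we can cancel these terms one at a time, starting from the top. The cone is therefore homotopy equivalent to a complex in degrees at most $L-j$. Since $\cT$ is additive, the map $\cT\cA\to\rC(K)$ is an isomorphism on homology in degrees at least $L-j+2$.

It remains to compute $\cT\cA=M\otimes\Lambda(\theta)\otimes\bQ[\tau]$. Write $y_n=0$, and change variables to
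\[
\eta_i=\theta_1+\cdots+\theta_i,\qquad U_k=-\tau_k+\sum_it^k[y_0,y_{i-1},y_i]\,\eta_{i-1}\theta_i .
\]
We have $d\eta_i=y_i$. Since $y_0=y_n=0$, Lemma~\ref{lem:du} gives $dU_1=-\eta_n$ and $dU_k=0$ for $k\geq2$. So $\cT\cA$ is a tensor product of complexes
\[
\bigl(M\otimes\Lambda(\eta_1,\ldots,\eta_{n-1})\bigr)\otimes\bigl(\Lambda(\eta_n)\otimes\bQ[U_1]\bigr)\otimes\bQ[U_2,\ldots,U_n],
\]
and its homology is a free $\bQ[U_2,\ldots,U_n]$-module.

Finally, $U_k$ acts on $\rC(K)$ as
\[
\sum_iu_{t^k}(s_i)+\sum_it^k[y_0,y_{i-1},y_i]\,\xi(s_1+\cdots+s_{i-1})\,\xi(s_i).
\]
Regard this as an element of the algebra of the interval obtained by cutting $K$ at the base point. By Lemma~\ref{lem:du} it has the same differential as $u_{t^k}(K)$. That algebra has no homology in degree $-2$, so $U_k$ acts as $F_k$ on homology. The proposition follows.
\end{proof}

\subsection{The powers of $F_2$}

Let $E$ be the vector space with basis the symbols $\chi_c$. By~\eqref{eq:F2} we can regard $F_2$ as an element of $\Lambda^2E$. We also regard $\eta_i=\xi(s_1+\cdots+s_i)$ as an element of $E$. The following lemma is a version of the formula of Cohn and Lempel~\cite{CL} for the rank of an interlacement matrix.

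\begin{lem}\label{lem:pfaff}
In $\Lambda E$ we have $F_2^{g+1}=0$, and $F_2^g\,\eta_1\cdots\eta_{n-1}$ is a nonzero multiple of the product of all the $\chi_c$.
\end{lem}

\begin{proof}
Define a linear map $\partial$ from $E$ to the span of the Seifert circles, which sends $\xi_e$ to the circle containing the end of $e$ minus the circle containing its beginning. The vectors $\partial\eta_1,\ldots,\partial\eta_{n-1}$ form a basis of the image. So $\ker\partial$ has dimension $2g$, and these $\eta_i$ span a complement to it.

A bivector is a nondegenerate element of the second exterior power of the span of its contractions. It therefore suffices to show that for $F_2$ this span is $\ker\partial$. Suppose that $K$ passes through $c$ along its $\mu$-th and $\nu$-th edges, with $\mu<\nu$. Then $\xi_\nu=-\xi_\mu$, and the contraction of $F_2$ with the covector dual to $\chi_c$ is $\pm2\ell_c$, where
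\[
\ell_c=\xi_{\mu+1}+\cdots+\xi_{\nu-1}.
\]
The corresponding path begins and ends on the same Seifert circle, so $\partial\ell_c=0$.

Conversely, let $\lambda\in E^*$ vanish on all the $\ell_c$. Label the end of the $\nu$-th edge of $K$ by $\lambda(\xi_1+\cdots+\xi_\nu)$. At a crossing $c$, the equation $\lambda(\ell_c)=0$ says that the labels agree along one arc of the oriented flattening. The two passages through $c$ change the label by opposite amounts, so the labels also agree along the other arc. Thus they are constant on the Seifert circles, which means that $\lambda$ factors through $\partial$.
\end{proof}

\begin{prop}\label{prop:string}
There is a class $w\in\rH^{\,2g}(K)$ with $F_2^gw=\zeta\neq0$. It generates a bigraded direct summand of the $\bQ[F_2]$-module $\rH(K)$, isomorphic to $\bQ[F_2]/(F_2^{g+1})$.
\end{prop}

\begin{proof}
Let $\mu\colon B\to R$ be the multiplication. The ring $R$ is a Frobenius extension of the symmetric polynomials, and its coproduct $\delta\colon R\to B$ satisfies $\mu\delta=\pm\prod_{i<j}(y_i-y_j)$. Put
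\[
v=\prod_{i=1}^{n-1}y_i^{N-n+i-1}\cdot\cT(\delta)(1)\in M .
\]
The degree of this monomial is the complex dimension of the flag variety whose cohomology is $M$. Hence $y_iv=0$ for all $i$. Using $y_0=0$ and $y_i^N=0$ we find
\[
\cT(\mu)(v)=\pm\prod_{i=1}^{n-1}y_i^{N-n+i}\prod_{1\leq i<j\leq n-1}(y_i-y_j)=\pm\zeta .
\]

The element $\cT(\iota)(v)$ lies in the top degree of $\rC(K)$ and is killed by all the $y_i=[d,\eta_i]$. So
\[
w=\eta_1\cdots\eta_{n-1}\,\cT(\iota)(v)
\]
is a cycle of degree $2g$. The product of all the $\chi_c$, composed with $\iota$, is $\pm\mu$. By Lemma~\ref{lem:pfaff}, $F_2^gw$ is a nonzero multiple of $\zeta$, and we rescale $w$. The cycle $\zeta$ is not a boundary, because the complex vanishes in negative degrees.

By Lemma~\ref{lem:pfaff} again, $\rH(K)$ is a module over the self-injective algebra $\bQ[F_2]/(F_2^{g+1})$. The class $w$ generates a free submodule, which therefore splits off.
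\end{proof}

\section{Torus knots}\label{sec:torus}

The torus knot $T_{N,mN+1}$ is the closure of $\Delta^{2m}\sigma_1\cdots\sigma_{N-1}$. For this braid $2g=mN(N-1)$ and $L=2g+N-1$. By Proposition~\ref{prop:top}, a nonzero homogeneous polynomial of degree $s$ in $F_2,\ldots,F_N$ is injective in all homological degrees $i\geq2g$, provided that
\begin{equation}\label{eq:range}
2m\geq2s+N+1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
The homogeneous components of a polynomial act with different homological degrees, so we may assume that it is homogeneous. For large $m$ it satisfies~\eqref{eq:range}, and $\rH^{\,2g}(T_{N,mN+1})\neq0$ by Proposition~\ref{prop:string}.
\end{proof}

\begin{lem}\label{lem:two}
The operators $F_k$ with $k\geq3$ vanish on the reduced homology of $T_{2,2g+1}$ and of its mirror image. As a $\bQ[F_2]$-module, $\rH(T_{2,2g+1})$ is generated in homological degrees $2g$ and $2g+1$.
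\end{lem}

\begin{proof}
The complex of $\sigma_1^{2g+1}$ simplifies to $I\to X\to\cdots\to X$, where the $q$-shifts of consecutive copies of $X$ differ by $2$ (see~\cite[Section 5.8]{V}). After closure and reduction it becomes
\[
\bQ[y]/(y^N)\twoheadrightarrow M\xrightarrow{\ 0\ }M\xrightarrow{\ y\ }M\xrightarrow{\ 0\ }\cdots\xrightarrow{\ y\ }M,
\qquad M=\bQ[y]/(y^{N-1}).
\]
The homology is one-dimensional in degrees $0,2,3,\ldots,2g+1$ and zero otherwise. Lowering the homological degree by $2$ raises the $q$-degree by $4$, and the same is true for the mirror image. Since $F_k$ has bidegree $(-2,2k)$, this proves the first claim.

Proposition~\ref{prop:top}, with $n=2$ and $j=L$, shows that $F_2$ is injective in degrees at least $4$. Proposition~\ref{prop:string} shows that it is nonzero in degree $2$. This proves the second claim.
\end{proof}

Recall that every web with one incoming and one outgoing simple end is isomorphic to a direct sum of shifted arcs. It follows that the reduced complex of a connected sum is the tensor product of the reduced complexes. The dot on the connecting arc equals the dot at the base point, and $\xi$ of the first summand acts as zero. So formula~\eqref{eq:u} shows that $F_k$ acts as $F_k\otimes1+1\otimes F_k$.

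Turning foams upside down identifies the reduced complex of the mirror image with the dual complex, and each $\chi_c$ with its transpose, up to sign. By~\eqref{eq:F2}, the operator $F_2$ also becomes its transpose, up to sign.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Put $2g=N^2(N-1)$, and let
\[
W_0=\rH(T_{2,2g+1}),\qquad W_1=\rH(T_{N,N^2+1}).
\]
By the remarks above, $\rH(K)\cong W_1\otimes W_0^*=\Hom(W_0,W_1)$.

By Proposition~\ref{prop:string}, both $W_0$ and $W_1$ have a direct summand $\bQ[F_2]/(F_2^{g+1})$ whose socle lies in bidegree $(0,-2g(N-1))$. Call this bigraded module $S$. Then $\Hom(S,S)$ is a direct summand of $\rH(K)$. After changing the signs of some basis vectors, $F_2$ acts on it by the commutator. The identity of $S$ has bidegree $(0,0)$ and is killed by $F_2$. The trace vanishes on the image of $F_2$ and takes the value $g+1\neq0$ on the identity. So the identity spans a direct summand, which proves the first claim.

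Now let $3\leq k\leq N$, and let $h\in\Hom(W_0,W_1)$ have homological degree $0$ and be killed by $F_2$ and $F_k$. By Lemma~\ref{lem:two} this means that
\[
F_2\circ h=\pm h\circ F_2\qquad\text{and}\qquad F_k\circ h=0 .
\]
Since $N\geq3$, the inequality~\eqref{eq:range} holds for $m=N$ and $s=1$. So $F_k$ is injective on $W_1$ in degrees $2g$ and $2g+1$, and $h$ vanishes in these degrees. By Lemma~\ref{lem:two} they generate $W_0$ under $F_2$. Therefore $h=0$.
\end{proof}

\end{document}
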